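\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\KVol}{KVol}

\title[KVol with several singularities: a short proof]{Interaction strength of translation surfaces with several singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boulanger computed the algebraic interaction strength KVol of the regular $n$-gons with $n\equiv 2 \pmod 4$, and of the Bouw--M\"oller surfaces $S_{m,n}$ with $m,n\geq 8$ and $1<\gcd(m,n)<n$. We give a single short proof of both results. Every closed curve is homotopic to a path of sides and diagonals whose total weight does not exceed the length of the curve, and for such paths the intersection bound is an elementary count. The proof applies to a class of surfaces glued from convex polygons with angles at least $3\pi/4$, and it removes the assumption $m\geq 8$.
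\end{abstract}

\maketitle

\section{Introduction}
This paper is about how often two closed curves of given lengths can cross on a translation surface built from regular or semi-regular polygons. The relevant invariant of such a surface $X$ is its \emph{algebraic interaction strength}
\[
\KVol(X):=\Vol(X)\cdot\sup_{\gamma,\delta}\frac{\Int(\gamma,\delta)}{l(\gamma)l(\delta)}.
\]
Here $\gamma$ and $\delta$ run over the piecewise smooth closed curves of positive length, $l$ is the length, and $\Int$ is the algebraic intersection number.

Let $X_n$ be the regular $n$-gon with its opposite sides identified. For $n\equiv 0\pmod 4$, the value of $\KVol(X_n)$ was found in \cite{Bou23}. For $n\equiv 2\pmod 4$ the surface has two singularities and its sides are not closed curves. The shortest closed paths along the sides then consist of two sides, and we call them \emph{bigons}. The answer in this case was conjectured in \cite{Bou23} and proved by Boulanger in \cite{Bou25}.

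\begin{Theo}[\cite{Bou25}]\label{theo:ngon}
Let $n\geq 10$ with $n\equiv 2\pmod 4$, and let $l_0$ be the length of the sides of $X_n$. Any two closed curves $\gamma,\delta$ on $X_n$ satisfy
\begin{equation}\label{eq:main}
\frac{|\Int(\gamma,\delta)|}{l(\gamma)l(\delta)}\leq\frac{1}{2l_0^2},
\end{equation}
and the bound is attained. For curves visiting each singularity at most once, equality holds exactly when $\gamma$ and $\delta$ are bigons crossing at both singularities with the same sign. For arbitrary curves, it holds exactly when $\gamma$ and $\delta$ are concatenations of bigons $\gamma_i$ and $\delta_j$ such that the numbers $\Int(\gamma_i,\delta_j)$ all equal $2$, or all equal $-2$.
\end{Theo}

Only the first form of the equality case is stated in \cite{Bou25}. We have added the second because some repetition must be allowed in general: running twice along $\gamma$ does not change the ratio. The area of $X_n$ is $nl_0^2/(4\tan(\pi/n))$, whence:

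\begin{Cor}
If $n\geq10$ and $n\equiv2\pmod 4$, then $\KVol(X_n)=\dfrac{n}{8\tan(\pi/n)}$.
\end{Cor}

The second result of \cite{Bou25} concerns the Bouw--M\"oller surfaces $S_{m,n}$ \cite{BM10,Hooper}, whose definition is recalled in Section~\ref{sec:BM}. It is proved there for $m,n\geq 8$, with an indication of how to treat $m=2$. We obtain it for every $m$.

\begin{Theo}\label{theo:BM}
Let $m\geq2$ and $n\geq 8$ with $\gcd(m,n)>1$, and let $l_0=\sin(\pi/m)$. Then \eqref{eq:main} holds for any two closed curves on $S_{m,n}$. If $\gcd(m,n)<n$, equality is attained by two curves which intersect twice, each made of two sides of length $l_0$.
\end{Theo}

Both upper bounds are instances of one statement. Call a side \emph{closed} if its two endpoints are the same point of the surface.

\begin{Theo}\label{theo:general}
Let $X$ be a translation surface glued side to side from finitely many convex polygons, and let $l_0>0$. Assume that:
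\begin{itemize}
\item[(H1)] all angles lie in $[3\pi/4,\pi)$ and all sides have length at least $l_0$;
\item[(H2)] closed sides have length at least $\sqrt2\,l_0$, and two consecutive sides of a polygon are never both closed.
\end{itemize}
Then \eqref{eq:main} holds for any two closed curves on $X$. If equality holds, both curves are concatenations of sides.
\end{Theo}

The proof has two steps. We give a weight to each side and each diagonal, and show that any closed curve is homotopic to a path of sides and diagonals of total weight at most its length. This reduces to an inequality inside a single polygon. We then count the intersections of two such paths, which is easy because sides cross nothing outside the vertices and two diagonals cross at most once.

\subsection{Earlier work}
The invariant KVol originates in Massart's thesis and is studied in general in \cite{MM}. Its study on translation surfaces was begun by Cheboui, Kessi and Massart (see \cite{CKM}). Boulanger, Lanneau and Massart \cite{BLM} computed it for the double regular polygons by cutting saddle connections at the sides and grouping the pieces. Boulanger and Pasquinelli \cite{BP} developed this method into the bound $1/l_0^2$ for surfaces made of convex polygons with right or obtuse angles, none of them glued to itself. Theorem~\ref{theo:general} is modelled on their statement.

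To gain the factor $2$, the proof in \cite{Bou25} sorts the saddle connections of $X_n$ into four types, estimates their lengths by following them through cylinders, and goes through the combinations of types. It uses intersection estimates from \cite{Bou23}, and a separate analysis based on \cite{BP} for $S_{m,n}$. None of these estimates is needed here, since we never count the intersections of general saddle connections.

We do borrow several ideas. Cutting at the sides and exploiting obtuse angles comes from \cite{BLM,BP}. The extremal curves, and the idea of working with curves that visit each singularity at most once, are taken from \cite{Bou25}. Pushing a curve into a graph with control of its length is classical, as in the deformation theorem of Federer and Fleming \cite{FF}, and so is the use of a $1$-Lipschitz function to bound lengths from below. Our contribution is a choice of weights for which this replacement keeps the sharp constant.

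\subsection*{Outline}
Section~\ref{sec:prelim} fixes the notation and defines the weights. Theorems~\ref{theo:general} and~\ref{theo:ngon} are proved in Section~\ref{sec:proof}, and Theorem~\ref{theo:BM} in Section~\ref{sec:BM}.

\section{Preliminaries}\label{sec:prelim}
Throughout Sections~\ref{sec:prelim} and~\ref{sec:proof}, the surface $X$ satisfies (H1) and (H2), and is scaled so that $l_0=1$.

\subsection{Shortest curves and chords}
A \emph{saddle connection} is a straight segment between vertices with no vertex in its interior. We use one standard fact. Each non-trivial free homotopy class contains a shortest curve, and any such curve is either a concatenation of saddle connections or a closed straight line avoiding the vertices. In the second case it can be slid parallel to itself, across a flat cylinder, until it meets a vertex. It then becomes a concatenation of saddle connections of the same length, making the angle $\pi$ on the side of the cylinder at each vertex.

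\begin{Def}
A \emph{chord} is a side or a diagonal of one of the polygons. A diagonal is \emph{short} if it cuts off a single vertex, and \emph{long} otherwise. The \emph{weight} $w$ of a chord is given by the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|}
\hline
\text{non-closed side}&\text{closed side}&\text{short diagonal}&\text{long diagonal}\\ \hline
1&\sqrt2&5/3&2\\ \hline
\end{array}
\]
A \emph{chord path} is a concatenation of chords, and its weight is the sum of their weights. A closed chord path is \emph{elementary} if it visits each vertex of $X$ at most once.
\end{Def}

By (H1) and (H2), the weight of a side is at most its length.

\subsection{Algebraic intersection of chord paths}
For closed chord paths $\gamma$ and $\delta$, let $N(\gamma,\delta)$ be the sum of the following two numbers:
\begin{itemize}
\item the number of pairs formed by a visit of $\gamma$ and a visit of $\delta$ to the same vertex;
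\item the number of pairs formed by a diagonal of $\gamma$ and a diagonal of $\delta$ which are distinct and cross inside a polygon.
\end{itemize}
A chord used several times is counted with multiplicity.

\begin{Lem}\label{lem:count}
The paths $\gamma$ and $\delta$ are homotopic to transverse curves which cross at most $N(\gamma,\delta)$ times. In particular, $|\Int(\gamma,\delta)|\leq N(\gamma,\delta)$.
\end{Lem}
\begin{proof}
Choose small disjoint discs around the vertices. Outside them, replace each occurrence of a chord by its own nearby parallel copy. Two copies meet only if they come from crossing diagonals, and then they meet once. Identify each disc with a round disc in the plane and redraw every passage through it as a straight segment. Two such segments meet at most once.
\end{proof}

The extremal curves come from the next observation. We write $\bar e$ for the oriented side $e$ run backwards.

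\begin{Lem}\label{lem:bigons}
Let $e_1,e_2,e_3,e_4$ be distinct sides going from a vertex $z$ to a vertex $z'\neq z$, and suppose that they occur in this clockwise order around both $z$ and $z'$. Then $\gamma=e_1\bar e_3$ and $\delta=e_2\bar e_4$ satisfy $|\Int(\gamma,\delta)|=2$.
\end{Lem}
\begin{proof}
The curves meet only at $z$ and $z'$. Turning clockwise from $e_1$ around $z$, or from $e_3$ around $z'$, we see $\gamma$ leave, $\delta$ leave, $\gamma$ arrive and $\delta$ arrive. So both points are crossings, and they have the same sign.
\end{proof}

\section{Proof of Theorems \ref{theo:general} and \ref{theo:ngon}}\label{sec:proof}

\subsection{Outline}
We prove two estimates.

\begin{Prop}[Length estimate]\label{prop:length}
Every non-contractible closed curve $\gamma$ is freely homotopic to a closed chord path $\hat\gamma$ with $w(\hat\gamma)\leq l(\gamma)$. The inequality can be made strict unless $\gamma$ is a concatenation of sides.
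\end{Prop}

\begin{Prop}[Intersection estimate]\label{prop:int}
Any two closed chord paths $\gamma,\delta$ satisfy
\[
|\Int(\gamma,\delta)|\leq\tfrac12\,w(\gamma)w(\delta).
\]
\end{Prop}

Theorem~\ref{theo:general} follows at once. If one of the curves is contractible, the intersection number is zero. Otherwise
\[
|\Int(\gamma,\delta)|=|\Int(\hat\gamma,\hat\delta)|\leq\tfrac12\,w(\hat\gamma)w(\hat\delta)\leq\tfrac12\,l(\gamma)l(\delta),
\]
and the last inequality is strict unless both curves are concatenations of sides.

\subsection{Lengths}
All the geometry is contained in the following lemma.

\begin{Lem}\label{lem:lipschitz}
Let $P$ be one of the polygons. Let $f\colon\partial P\to\RR$ be affine on each side, with $|f(v)-f(v')|\leq w(vv')$ for every chord $vv'$ of $P$. Then
\[
|f(q)-f(p)|\leq|q-p|\qquad\text{for all }p,q\in\partial P,
\]
and the inequality is strict if $p$ and $q$ do not lie on a common side.
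\end{Lem}

\begin{proof}
On a single side the inequality holds because its weight is at most its length. Suppose that $p$ and $q$ do not lie on a common side, and choose a side through each of them. One of the two boundary arcs between these sides turns by at most $\pi$. It consists of consecutive sides $e_i=[v_i,v_{i+1}]$, $0\leq i\leq k$, with $p\in e_0$ and $q\in e_k$. Write
\[
p=(1-s)v_1+sv_0,\qquad q=(1-t)v_k+tv_{k+1},\qquad s,t\in[0,1].
\]
Exchanging $p$ and $q$ if necessary, we may assume that $s\geq t$. After an isometry of the plane, the directions $\theta_i$ of the vectors $v_{i+1}-v_i$ satisfy
\[
0=\theta_0<\theta_1<\dots<\theta_k\leq\pi,\qquad\theta_{i+1}-\theta_i\leq\pi/4.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\coordinate (a) at (0,1.2);
\coordinate (b) at (1.65,0);
\coordinate (c) at (3.7,0);
\coordinate (d) at (5.35,1.2);
\coordinate (p) at (0.495,0.84);
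\coordinate (q) at (4.195,0.36);
\draw[thick] (a)--(b)--(c)--(d);
\draw[dashed] (c)--(a)--(d);
\draw[thick,red] (p)--(q);
\foreach \x in {a,b,c,d,p,q} \fill (\x) circle (1.4pt);
\node[left] at (a) {$v_0$};
\node[below] at (b) {$v_1$};
\node[below] at (c) {$v_2$};
\node[right] at (d) {$v_3$};
\node[below left] at (p) {$p$};
\node[below right] at (q) {$q$};
\end{tikzpicture}
\caption{For $k=2$, the segment $pq$ is an average of the chords $v_1v_2$, $v_0v_2$ and $v_0v_3$.}
\end{figure}

For any function $g$ which is affine on $e_0$ and on $e_k$, we have
\begin{equation}\label{eq:average}
\begin{split}
g(q)-g(p)={}&(1-s)\big(g(v_k)-g(v_1)\big)+(s-t)\big(g(v_k)-g(v_0)\big)\\
&+t\big(g(v_{k+1})-g(v_0)\big),
\end{split}
\end{equation}
and the three coefficients are non-negative with sum $1$. We apply this to $f$, and to the orthogonal projection $h(x)=\langle x,(\cos\psi,\sin\psi)\rangle$ onto a suitable direction $\psi$. It suffices to choose $\psi$ so that $h$ increases by at least the weight along each of $v_1v_k$, $v_0v_k$ and $v_0v_{k+1}$, for then
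\[
|f(q)-f(p)|\leq h(q)-h(p)\leq|q-p|.
\]

Along $e_i$, the function $h$ increases by $l(e_i)\cos(\theta_i-\psi)$, where $l(e_i)\geq1$. Put
\[
c=\cos\tfrac\pi4>\tfrac23,\qquad
\kappa=\cos\tfrac\pi8+\cos\tfrac\pi4+\cos\tfrac{3\pi}8>0.92+0.70+0.38=2.
\]
The table gives our choice of $\psi$. In each entry, the left-hand side is an upper bound for the weight and the right-hand side is a lower bound for the increase of $h$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c||c|c|c|}
\hline
k&\psi&v_1v_k&v_0v_k&v_0v_{k+1}\\ \hline
1&\theta_0&0=0&l(e_0)=l(e_0)&5/3<1+c\\
2&\theta_1&l(e_1)=l(e_1)&5/3<1+c&2<1+2c\\
3&\theta_1&5/3<1+c&2<1+2c&2<1+2c\\
\geq4&\min(\pi/2,\theta_{k-2})&2<\kappa&2<\kappa&2<\kappa\\ \hline
\end{array}
\]
In the first three rows, $\psi$ is the direction of a side. That side contributes its length, each neighbour contributes at least $c$, and for $k=3$ the contribution of $e_3$ is non-negative.

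In the last row, $\psi\leq\pi/2$ and $\theta_k\leq\min(\pi,\theta_{k-2}+\pi/2)=\psi+\pi/2$, so all contributions are non-negative. Since $\theta_2\leq\psi\leq\theta_{k-2}$, some $j$ with $2\leq j\leq k-2$ has $|\theta_j-\psi|\leq\pi/8$. Of the two directions $\theta_{j\pm1}$, one is then within $\pi/4$ of $\psi$ and the other within $3\pi/8$. So the sides $e_{j-1},e_j,e_{j+1}$, which lie between $v_1$ and $v_k$, contribute at least $\kappa$.

Finally, since $p$ and $q$ are not on a common side, we have $t>0$ if $k=1$, and $s>0$ if $k=2$. In every row, therefore, some strict entry has a positive coefficient in \eqref{eq:average}, and the inequality is strict.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:length}]
Suppose first that $\gamma$ is a concatenation of saddle connections. Lift it to a path from a vertex $x$ to a vertex $y$ in the universal cover of $X$, to which we also lift the polygons and the weights. For each vertex $v$ of the cover, let $f(v)$ be the least weight of a chord path from $x$ to $v$. Extend $f$ affinely along the sides. By the triangle inequality, Lemma~\ref{lem:lipschitz} applies to $f$ on every polygon.

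Cut the lift of $\gamma$ into segments, each lying in one polygon and having its endpoints on the boundary. Summing the inequalities of the lemma gives
\[
f(y)=f(y)-f(x)\leq l(\gamma),
\]
strictly unless all the saddle connections are sides. A chord path of weight $f(y)$ from $x$ to $y$ projects to the required $\hat\gamma$.

Now let $\gamma$ be any other curve. If it is not shortest in its homotopy class, apply the above to a shorter concatenation of saddle connections. Otherwise it is a closed straight line, and we apply the above after sliding it to the boundary of its cylinder. This boundary is not a concatenation of sides. Indeed, two sides never make the angle $\pi$ at a vertex, since one corner is less than $\pi$ and two corners add up to more than $\pi$. In both cases the inequality is strict.
\end{proof}

\subsection{Intersections}
\begin{proof}[Proof of Proposition \ref{prop:int}]
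A closed chord path which visits a vertex twice splits there into two closed chord paths, and both homology classes and weights add up. By bilinearity, we may thus assume that $\gamma$ and $\delta$ are elementary.

\smallskip
\emph{Case 1: one of the paths, say $\delta$, has at least two chords.}
Let $W=w(\delta)\geq2$, and let $\nu$ be the number of diagonals in $\delta$. As $\delta$ is elementary, Lemma~\ref{lem:count} gives, for \emph{every} closed chord path $\alpha$,
\begin{equation}\label{eq:count}
|\Int(\alpha,\delta)|\leq\#\{\text{sides of }\alpha\}+(1+\nu)\,\#\{\text{diagonals of }\alpha\}.
\end{equation}
If $\nu=0$, this yields $|\Int(\gamma,\delta)|\leq w(\gamma)\leq\frac12w(\gamma)W$.

If $\nu\geq1$, then $W\geq\max(8/3,\,5\nu/3)\geq 1+\nu$. Suppose that $\gamma$ has $a_1$ sides, $a_2$ short diagonals and $a_3$ long diagonals. Replace each short diagonal of $\gamma$ by the two sides that it cuts off. This is a homotopy, so \eqref{eq:count} gives
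\[
|\Int(\gamma,\delta)|\leq a_1+2a_2+(1+\nu)a_3\leq\frac W2\Big(a_1+\frac53a_2+2a_3\Big)\leq\frac12w(\gamma)W.
\]
The middle inequality holds term by term, since $\frac W2\geq\frac43$, $\frac43\cdot\frac53>2$ and $W\geq1+\nu$.

\smallskip
\emph{Case 2: each path is a single closed chord.}
Both weights are at least $\sqrt2$, so we are done if $N(\gamma,\delta)\leq1$. Otherwise $N(\gamma,\delta)=2$, and the chords are crossing diagonals whose four endpoints represent the same vertex of $X$. If one of them were short, the other would end at the vertex which it cuts off. The two sides at that corner would then be closed, contrary to (H2). So both diagonals are long, and $\frac12w(\gamma)w(\delta)=2$.
\end{proof}

\subsection{Conclusion: the regular \texorpdfstring{$n$}{n}-gon}
\begin{proof}[Proof of Theorem \ref{theo:ngon}]
Let $v_j$, $j\in\ZZ/n\ZZ$, be the vertices of the $n$-gon in counterclockwise order. The gluing identifies $v_j$ with $v_{j+n/2+1}$, and $\gcd(n/2+1,n)=2$. Hence the even vertices form one singularity and the odd vertices another, and every side joins the two. No side is closed and the angles are at least $4\pi/5$, so Theorem~\ref{theo:general} gives \eqref{eq:main}.

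Give the side $[v_j,v_{j+1}]$ the label $j$ modulo $n/2$. Turning clockwise through the corner at $v_j$ leads from the side $j-1$ to the side $j$. The $n/2\geq5$ sides therefore occur in the same clockwise order around both singularities. By Lemma~\ref{lem:bigons}, the bound is attained.

If equality holds, then $\gamma$ and $\delta$ are concatenations of sides. As the sides go back and forth between the two singularities, $\gamma$ is a concatenation of bigons $\gamma_1,\dots,\gamma_r$, and $\delta$ of bigons $\delta_1,\dots,\delta_s$. For any two curves of this form, Lemma~\ref{lem:count} gives
\[
|\Int(\gamma,\delta)|=\Big|\sum_{i,j}\Int(\gamma_i,\delta_j)\Big|\leq2rs=\tfrac12\,l(\gamma)l(\delta),
\]
with equality exactly when all the terms equal $2$ or all equal $-2$. If the curves visit each singularity at most once, then $r=s=1$. Two bigons sharing a side can be moved so as to cross at most once, and two bigons with no common side meet only at the singularities. So $|\Int(\gamma_1,\delta_1)|=2$ exactly when they cross at both singularities with the same sign.
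\end{proof}

\begin{Rema}[Geometric intersection]
It is observed in \cite{Bou25} that \eqref{eq:main} also holds for the geometric intersection number. Our proof gives this when all angles are at least $7\pi/9$, which covers $X_n$, and $S_{m,n}$ for $n\geq9$. Give short diagonals the weight $7/4$. Lemma~\ref{lem:lipschitz} remains valid with $c=\cos(2\pi/9)>3/4$. In Case~1 with $\nu\geq1$ we now have $W\geq\max(11/4,\,7\nu/4)$, so that $1+\nu\leq\frac74\cdot\frac W2$, and the short diagonals need not be replaced. The proof then shows that $N(\gamma,\delta)\leq\frac12w(\gamma)w(\delta)$ for elementary paths. This extends to all closed chord paths because $N$ is additive under splitting, and Lemma~\ref{lem:count} concludes.
\end{Rema}

\section{Bouw--M\"oller surfaces}\label{sec:BM}
In Hooper's model \cite{Hooper}, the surface $S_{m,n}$ is glued from polygons $P(0),\dots,P(m-1)$. The polygon $P(i)$ is an equiangular $2n$-gon whose sides have lengths $\sin\frac{i\pi}m$ and $\sin\frac{(i+1)\pi}m$ alternately. Those of the first kind are glued by translations to $P(i-1)$, and those of the second kind to $P(i+1)$. Sides of length zero are omitted, so that $P(0)$ and $P(m-1)$ are regular $n$-gons. We assume that $m\geq2$, $n\geq8$ and $d:=\gcd(m,n)>1$.

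\subsection{The sides around a singularity}
For $1\leq i\leq m-1$, denote by $E(i,k)$, $k\in\ZZ/n\ZZ$, the sides shared by $P(i-1)$ and $P(i)$, ordered and oriented counterclockwise around $P(i-1)$. They have length $\sin\frac{i\pi}m$. Since the gluings are translations, we can choose the indices, for one $i$ after another, so that the counterclockwise boundary of $P(i)$ reads
\[
\cdots\ \bar E(i,k)\ E(i+1,k)\ \bar E(i,k+1)\ E(i+1,k+1)\ \cdots,
\]
with the terms $\bar E(0,k)$ and $E(m,k)$ left out.

Write $E^-$ and $E^+$ for the initial and terminal ends of a side $E$. Turning clockwise through a corner takes us from one side of this boundary to the next. Around a vertex we therefore meet, in clockwise order, the block
\begin{equation}\label{eq:block}
\begin{split}
B_k:\quad&E^-(1,k),\ E^-(2,k),\ \dots,\ E^-(m-1,k),\\
&E^+(m-1,k+1),\ E^+(m-2,k+2),\ \dots,\ E^+(1,k+m-1),
\end{split}
\end{equation}
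followed by $B_{k+m}$, $B_{k+2m}$, and so on. Each end of each side appears in exactly one block. So there are $d$ vertices $z_k$, $k\in\ZZ/d\ZZ$, each surrounded by $n/d$ blocks, and
\begin{equation}\label{eq:ends}
E(i,k)\text{ goes from }z_k\text{ to }z_{k+i}.
\end{equation}

\subsection{Lower bound}
Assume that $d<n$. For $j\in\ZZ/(n/d)\ZZ$, put
\[
a_j=E(1,jm),\qquad b_j=\bar E(m-1,jm+1).
\]
These sides have length $l_0$ and go from $z_0$ to $z_1\neq z_0$. By \eqref{eq:block}, the block $B_{jm}$ at $z_0$ contains $a_j$ and then $b_j$, while the block $B_{jm+1}$ at $z_1$ contains $b_j$ and then $a_{j+1}$. Around both vertices the clockwise cyclic order is thus $a_0,b_0,a_1,b_1,\dots$. As $n/d\geq2$, the first four sides of this list are distinct. By Lemma~\ref{lem:bigons}, the curves $a_0\bar a_1$ and $b_0\bar b_1$, of length $2l_0$, have intersection number $\pm2$. They give equality in \eqref{eq:main}.

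\subsection{Upper bound}
We check the hypotheses of Theorem~\ref{theo:general}. The angles are $\pi-\frac{2\pi}n$ or $\pi-\frac\pi n$, and every side has length at least $l_0=\sin\frac\pi m$. Since $n\geq8$, (H1) holds.

By \eqref{eq:ends}, the side $E(i,k)$ is closed exactly when $d$ divides $i$. In that case $2\leq i\leq m-2$, so $m\geq4$ and the length of the side is at least
\[
\sin\tfrac{2\pi}m=2\cos\tfrac\pi m\cdot l_0\geq\sqrt2\,l_0.
\]
In particular, $P(0)$ and $P(m-1)$ have no closed side. In any other polygon, two consecutive sides have first indices $i$ and $i+1$, which are not both divisible by $d$. Hence (H2) holds, and Theorem~\ref{theo:BM} is proved.\qed

\end{document}
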